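\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,esint}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Ag}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
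\newcommand{\be}{\mathbf{e}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Elasticity with an arbitrary random bulk modulus]{Sharp Large-scale Regularity for Elasticity with an Arbitrary Random Bulk Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear elasticity with random coefficients of finite range of dependence, where the Lam\'e parameter $\lambda(x)$ may take any values in $[0,\infty]$. Gu and Zhuge proved large-scale Lipschitz and pressure estimates when $\lambda$ has bounded oscillation. With no assumption on $\lambda$, we show that the best constant in these estimates is comparable to a maximal function of the compressibility $(1+\lambda)^{-1}$. This holds above a single random scale with optimal stochastic integrability, for nonsymmetric coefficients, and up to non-Lipschitz boundaries. It yields a necessary and sufficient condition on the law of $\lambda$ for the estimates to be uniform.
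\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
The displacement $u$ and the pressure $P$ of an elastic composite occupying $D\subset\R^d$, $d\ge2$, satisfy
\begin{equation}\label{eq.main}
\nabla\cdot(A^\e\nabla u)+\nabla P=0,\qquad P=\lambda^\e\,\nabla\cdot u\qquad\text{in }D,
\end{equation}
where $A^\e=A(\cdot/\e)$ and $\lambda^\e=\lambda(\cdot/\e)$. The function $\lambda$ acts as the bulk modulus. Where $\lambda^\e=\infty$, the second equation is read as $\nabla\cdot u=0$. Thus \eqref{eq.main} ranges from an elliptic system to a Stokes system, and one would like estimates which are uniform over this range.

Lipschitz estimates uniform in $\e$ go back to Avellaneda and Lin \cite{AL} for periodic coefficients and to Armstrong and Smart \cite{AS} for random ones; see also \cite{GNO,AKM}. In the random case they hold above a random scale. For elliptic operators with finite range of dependence, its optimal integrability was obtained by Gloria and Otto \cite{GO}. For Stokes systems we refer to \cite{GS} and, for random suspensions, to \cite{DG}.

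The intermediate range was treated by Gu and Zhuge \cite{GZ}. They assume that $A$ is symmetric, that $(A,\lambda)$ is stationary with unit range of dependence, and that
\begin{equation}\label{cond.GZ}
\lambda_0\le\lambda(x)\le\lambda_0+\Lambda .
\end{equation}
For each $s<d$ and $\lambda_0\ge0$ they find a random scale $\X_{s,\lambda_0}$, with tail $\exp(-ct^s)$, such that solutions in $B_2$ satisfy
\begin{equation}\label{est.GZ}
\Big(\fint_{B_r}|\nabla u|^2\Big)^{1/2}+\Big(\fint_{B_r}\Big|P-\fint_{B_2}P\Big|^2\Big)^{1/2}\le C\Big(\fint_{B_2}|\nabla u|^2\Big)^{1/2}
\end{equation}
for $\e\X_{s,\lambda_0}\le r\le1$, with constants independent of $\lambda_0$. They prove the same estimate at Lipschitz boundaries which are flat at large scales.

Condition \eqref{cond.GZ}, which is described in \cite{GZ} as technical, reduces the problem to constant $\lambda$. It excludes a mixture of two rubbers with moduli $\lambda_0$ and $2\lambda_0$. It also excludes incompressible inclusions in a compressible matrix, which have been studied for separated periodic inclusions by Fu and Jing \cite{FJ} and by Wang \cite{W}. In this paper we determine what becomes of \eqref{est.GZ} when \eqref{cond.GZ} is dropped altogether.

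\subsection{Regularity in homogenization}
Let $(A,\lambda_*)$ be a measurable random field on $\R^d$, realized on its canonical probability space. The function $\lambda_*$ takes values in $[0,\infty]$. For an open set $U$, let $\mathcal F_U$ be the $\sigma$-algebra generated by the restrictions of $A$ and $(1+\lambda_*)^{-1}$ to $U$, viewed as elements of $L^2_{\rm loc}$. We assume only the following.
\begin{itemize}
\item Ellipticity: for some $\Lambda\ge1$ and all $E\in\R^{d\times d}$,
\begin{equation}\label{cond.ell}
E\cdot A(x)E\ge\Lambda^{-1}|E|^2,\qquad |A(x)E|\le\Lambda|E|.
\end{equation}
\item Stationarity: the law of $(A,\lambda_*)$ is invariant under the shifts $T_z$, $z\in\Z^d$.
\item Unit range of dependence: $\mathcal F_U$ and $\mathcal F_{U'}$ are independent if $\operatorname{dist}(U,U')\ge1$.
\end{itemize}
A \emph{modulus} is any field $\lambda=f(\lambda_*)$ with $f:[0,\infty]\to[0,\infty]$ nondecreasing. Examples are $\lambda_*$ itself, $\lambda_0+\lambda_*$ and $\lambda_0\lambda_*$. The \emph{compressibility} of $\lambda$ is
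\[
k=(1+\lambda)^{-1}\in[0,1].
\]
A solution of \eqref{eq.main} is a weak solution $(u,P)\in H^1(D;\R^d)\times L^2(D)$.

We write $X\le\cO_s(C)$ if $\E\exp((X/C)^s)\le2$, and we set
\[
(F)_U=\fint_UF,\qquad\norm F_U=\Big(\fint_U|F|^2\Big)^{1/2},\qquad D_t=D\cap B_t,\qquad\square=(0,1)^d.
\]
The quantity to be estimated is
\[
\mathcal E(r)=\sup_{t\ge r}\big(\norm{\nabla u}_{D_t}+\norm{P-(P)_D}_{D_t}\big).
\]
Let $\cL(r)$ be the least number in $[1,\infty]$ such that $\mathcal E(r)\le\cL(r)\norm{\nabla u}_D$ for all solutions. For $D=B_2$, this is the best constant in \eqref{est.GZ} over all radii larger than $r$. We compare it with
\[
\cK(r)=\sup_{t\ge r}\frac{\norm{k^\e}_{D_t}}{\norm{k^\e}_D},
\]
where $k^\e=k(\cdot/\e)$, and $\cK(r)=1$ if $k^\e=0$ a.e.\ in $D$. Our interior result is the following.

\begin{theorem}\label{thm.int}
Let $D=B_2$. There exist $C=C(d,\Lambda)$ and a random variable $\X\ge1$ with
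\[
\X\le\cO_d(C)
\]
such that, almost surely, the following holds for all moduli $\lambda$, all $\e\in(0,1]$ and all $r\in[\e\X,1]$. Every solution of \eqref{eq.main} satisfies
\begin{equation}\label{est.main}
\mathcal E(r)\le C\norm{\nabla u}_D+C|(P)_D|\sup_{t\ge r}\norm{k^\e}_{D_t}.
\end{equation}
Moreover,
\begin{equation}\label{est.sharp}
C^{-1}\cK(r)\le\cL(r)\le C\cK(r).
\end{equation}
\end{theorem}

Since $k\le1$, estimate \eqref{est.main} bounds strain and pressure together with a constant that does not depend on $\lambda$ in any way:
\[
\norm{\nabla u}_{B_r}+\norm P_{B_r}\le C\big(\norm{\nabla u}_{B_2}+\norm P_{B_2}\big).
\]
If $\sup(1+\lambda)\le M\inf(1+\lambda)$, then $\cK\le M$, and \eqref{est.sharp} gives \eqref{est.GZ}. This contains the case \eqref{cond.GZ}. Even in that case, the theorem reaches the endpoint $s=d$, provides one random scale for all $\lambda_0$, and removes the symmetry of $A$. The exponent $d$ cannot be increased, already for $\lambda=0$; see \cite[Chapter 3]{AKM}.

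Because \eqref{est.sharp} is two-sided, it identifies the hypothesis that should replace \eqref{cond.GZ}.

\begin{theorem}\label{thm.iff}
Let $D=B_2$ and $s\in(0,d]$. Fix a modulus with $\E\int_\square k^2>0$, and put
\[
\cZ=\int_\square k^2\Big/\,\E\int_\square k^2 .
\]
The following statements are equivalent, in the sense that each of $C_1,C_2$ can be chosen depending only on the other and on $s,d,\Lambda$.
\begin{enumerate}
\item[(a)] There is a random variable $\cY\ge1$ with $\cY\le\cO_s(C_1)$ such that, almost surely, $\cL(r)\le C_1$ for all $\e\in(0,1]$ and $r\in[\e\cY,1]$.
\item[(b)] $\cZ\le\cO_{s/d}(C_2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\lambda$ be constant on the unit cells, independently equal to $0$ with probability $\vartheta$ and to $\lambda_0\in[0,\infty]$ otherwise. Then $\cZ\le1/\vartheta$. So for fixed $\vartheta$, estimate \eqref{est.GZ} holds with $s=d$, uniformly in the contrast $\lambda_0$. If $\lambda_0\ge1/\vartheta$, then $\cZ\ge1/(2\vartheta)$ with probability at least $\vartheta$, and (b) forces $C_2\to\infty$ as $\vartheta\to0$. Hence the theorem of \cite{GZ} becomes false, for every $s>0$, if \eqref{cond.GZ} is simply deleted.
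\end{remark}

We turn to the boundary. We keep the flatness condition of \cite{GZ}, and do not try to optimize its modulus. The Lipschitz condition is replaced by the solvability of the divergence equation in $D$.

\begin{definition}\label{def.adm}
Let $L\ge2$, $\alpha\in(0,1]$ and $\zeta(t)=L(t^\alpha+(\e/t)^\alpha)$. An open set $D\subset B_L$ is \emph{admissible at scale $\e$} if it has the following two properties.
\begin{enumerate}
\item[(D1)] For each $t\in[\e,1]$ we have $|D_t|\ge t^d/L$, and there is a unit vector $n_t$ with
\[
B_t\cap\{x\cdot n_t>t\zeta(t)\}\subset D_t\subset\{x\cdot n_t>-t\zeta(t)\}.
\]
\item[(D2)] Each $g\in L^2(D)$ of mean zero equals $\nabla\cdot v$ for some $v\in H^1_0(D;\R^d)$ with $\norm{\nabla v}_{L^2}\le L\norm g_{L^2}$.
\end{enumerate}
\end{definition}

By \cite{ADM}, (D2) holds in every bounded John domain, with a constant depending only on $d$ and the John constant. In particular, a boundary chart of a Lipschitz domain as in \cite{GZ} is admissible after a fixed dilation. In an admissible set we consider only solutions which vanish on $\partial D\cap B_1$, meaning that $\eta u\in H_0^1(D)$ for all $\eta\in C_c^\infty(B_1)$. The constant $\cL(r)$ then refers to these solutions.

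\begin{theorem}\label{thm.bdry}
Let $\X$ be as in Theorem \ref{thm.int}. Almost surely, estimate \eqref{est.main} and the upper bound in \eqref{est.sharp} hold for all moduli, all $\e\in(0,1]$, all sets $D$ admissible at scale $\e$ and all $r\in[\e\X,1]$, with $C=C(d,\Lambda,L,\alpha)$. The lower bound in \eqref{est.sharp} also holds if $D$ contains a ball of radius $1/L$ centered on $\partial B_1$. Finally, condition {\rm(b)} of Theorem \ref{thm.iff} implies {\rm(a)} for all admissible sets, with $\cY$ and $C_1$ depending also on $L$ and $\alpha$.
\end{theorem}

\begin{remark}
The extension to John domains was suggested in \cite{GZ}. For the Navier--Stokes equations with constant viscosity, it was carried out by Higaki, Prange and Zhuge \cite{HPZ} under a John condition at all locations and all large scales. For periodic elliptic systems, Zhuge \cite{Zh} showed that flatness alone suffices. Here flatness alone does not suffice: we show in Section \ref{sec.pipe} that (D2) cannot be omitted.
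\end{remark}

\begin{remark}
Tensors with the symmetries of elasticity which are coercive only on symmetric matrices are covered by a standard device. Adding $\frac1{2\Lambda}((\tr E)\Id-E^T)$ to $AE$ leaves \eqref{eq.main} unchanged and produces \eqref{cond.ell} with a larger $\Lambda$.
\end{remark}

\subsection{New ingredients of the proofs}
When $\lambda$ is not constant, one cannot separate an elliptic regime from a Stokes regime as in \cite{GZ}. We work instead with the classical mixed formulation \cite{BF}, in which $\nabla\cdot u=\kappa p$ with $\kappa\simeq k$.

The first ingredient is a direct construction of approximate correctors with finite range of dependence. We expand the solution operator of the cell problem in a Neumann series and truncate the singular integrals in it. This halves the residual and multiplies its range of dependence by a constant, so that iteration gives an algebraic rate. Neumann series have long been used in stochastic homogenization; see \cite{CN,CS,Bo}. The flux corrector is as in \cite{GNO}. Reaching the exponent $d$ by applying concentration to localized quantities is in the spirit of \cite{GO,AK}.

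The second ingredient concerns the mean pressure $\mu$. Subtracting it from $p$ creates the source $\mu\kappa$, which is responsible for $\cK$. This source is of the same order at every scale, and its distribution is arbitrary. We show that the level sets of $\kappa$ are equidistributed, uniformly in the level, by the bracketing argument of the Glivenko--Cantelli theorem. Integrating over the levels, we find that the oscillation of the source is weakly small \emph{relative to its own $L^2$ norm} on the ball in question. The same bracketing handles all moduli at once.

Tartar's oscillating test functions \cite{Ta} then show that a solution almost solves a system with constant coefficients at each large scale. We conclude by a variant of the iteration of \cite{AS,Sh}. As in \cite{HPZ}, a Caccioppoli inequality with a small remainder is enough.

\subsection{Organization of the paper}
Section \ref{sec.energy} contains the mixed formulation and the energy estimates. Section \ref{sec.const} treats constant coefficients. The correctors and the scale $\X$ are constructed in Section \ref{sec.hom}. The upper bounds are proved in Section \ref{sec.upper}, and the lower bounds and Theorem \ref{thm.iff} in Section \ref{sec.lower}.

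Constants $C,c>0$ depend only on $d$ and $\Lambda$, and on $L$ and $\alpha$ when an admissible set is involved. We fix a radial function $0\le\varphi\in C_c^\infty(B_1)$ of integral one and write $\varphi_h=h^{-d}\varphi(\cdot/h)$. Our convention is $(\nabla u)_{ij}=\partial_ju_i$, and repeated indices are summed.

\section{Mixed Formulation and Energy Estimates}\label{sec.energy}

\subsection{The mixed system}
After a dilation, the microscopic scale is $1$ and the macroscopic scale is $R=1/\e$. In the \emph{interior case}, $D=B_{2R}$, and we put $\zeta=0$ and $\alpha=1$. In the \emph{boundary case}, $D\subset B_{LR}$, the solution vanishes on $\partial D\cap B_R$, and (D1) holds for $t\in[1,R]$ with $\zeta(t)=L((t/R)^\alpha+t^{-\alpha})$. Property (D2) is invariant under dilations and holds in both cases. Define
\[
\widetilde AE=2d\Lambda\,AE-(\tr E)\Id,\qquad p=2d\Lambda\,P+\nabla\cdot u,\qquad\kappa=(1+2d\Lambda\lambda)^{-1}.
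\]
Then $E\cdot\widetilde AE\ge|E|^2$ and $k/(2d\Lambda)\le\kappa\le k$, and \eqref{eq.main} is equivalent to
\begin{equation}\label{eq.mixed}
\nabla\cdot(\widetilde A\nabla u+p\,\Id)=0,\qquad\nabla\cdot u=\kappa p .
\end{equation}

Let $V=\R^{d\times d}\times\R$, and write its elements as $\xi=(\xi',\xi'')$. Define linear maps of $V$ by
\begin{equation}\label{def.a}
\bJ(E,p)=(p\,\Id,-\tr E),\qquad\ba(x)(E,p)=\bJ(E,p)+(\widetilde A(x)E,\kappa(x)p).
\end{equation}
The map $\bJ$ is skew-symmetric. System \eqref{eq.mixed} says that
\begin{equation}\label{eq.weak}
\int_D\ba(\nabla u,p)\cdot(\nabla v,w)=0\qquad\text{for all }v\in H_0^1(D;\R^d),\ w\in L^2(D).
\end{equation}
For a suitable $\Lambda_1=\Lambda_1(d,\Lambda)$, the values of $\ba$ lie in the bounded set
\[
\cM=\big\{\bJ+\bb:\ \Lambda_1\,\xi\cdot\bb\xi\ge\max\{|\xi'|^2,|\bb\xi|^2\}\text{ for all }\xi\in V\big\}.
\]
The inequality $\Lambda_1\xi\cdot\bb\xi\ge|\bb\xi|^2$ means that $1-2\bb/\Lambda_1$ has norm at most one. Hence the transpose $\bb^*$ satisfies the same conditions as $\bb$. The class $\cM$ is also invariant under simultaneous rotation of $x$ and $u$.

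\subsection{Energy estimates}
We shall use the following form of the inf-sup theorem on several measure spaces. In it, $\norm\cdot$ is the $L^2$ norm.

\begin{lemma}\label{lem.infsup}
Let $X$ and $Y$ be closed subspaces of the matrix-valued and the scalar $L^2$ spaces of a measure space. Suppose that each $p\in Y$ equals $\tr F$ for some $F\in X$ with $\norm F\le L'\norm p$. Let $\Pi$ be the orthogonal projection onto $Z=X\times Y$, and let $\ba$ be measurable with values in $\cM$. Then
\begin{equation}\label{est.infsup}
\norm\xi\le C\min\{\norm{\Pi\ba\xi},\norm{\Pi\ba^*\xi}\}\qquad\text{for }\xi\in Z.
\end{equation}
Consequently $\cA=\Pi\ba\Pi+1-\Pi$ is invertible and maps $Z$ onto $Z$. For some $\tau>0$,
\begin{equation}\label{eq.Neumann}
\norm{1-\tau\cA^*\cA}\le1-c,\qquad\cA^{-1}=\tau\sum_{j\ge0}(1-\tau\cA^*\cA)^j\cA^*.
\end{equation}
The same holds with $\cA$ and $\cA^*$ exchanged. The constants $C,c,\tau$ depend only on $d,\Lambda,L'$.
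\end{lemma}

\begin{proof}
Let $\xi=(E,p)\in Z$ and $y=\Pi\ba\xi$. Since $\bJ$ is skew-symmetric,
\[
\norm E^2+\norm{\bb\xi}^2\le2\Lambda_1\int\xi\cdot\ba\xi\le2\Lambda_1\norm y\norm\xi .
\]
Choose $F\in X$ with $\tr F=p$ as in the hypothesis. Then
\[
\norm p^2=\int(F,0)\cdot\bJ\xi=\int(F,0)\cdot(y-\bb\xi)\le L'\norm p\,(\norm y+\norm{\bb\xi}).
\]
Hence $\norm\xi^2\le C\norm y^2+C\norm y\norm\xi$. The same argument applies to $\ba^*=-\bJ+\bb^*$, and \eqref{est.infsup} follows. Thus $c\le\cA^*\cA\le C$ and $c\le\cA\cA^*\le C$, which gives the remaining claims.
\end{proof}

Suppose that $U\subset D$ has property (D2). Testing the first equation in \eqref{eq.mixed} with a solution of $\nabla\cdot v=p-(p)_U$ gives
\begin{equation}\label{est.pressure}
\norm{p-(p)_U}_U\le C\norm{\nabla u}_U .
\end{equation}

\subsection{A Caccioppoli inequality with remainder}\label{sec.cacc}
Given a solution of \eqref{eq.mixed} in $D$, set
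\[
\mu=(p)_D,\qquad q=p-\mu,\qquad\xi=(\nabla u,q).
\]
Extend $u$ and $q$ by zero to $B_R\setminus D$, so that $u\in H^1(B_R)$. For $t\le R$ define
\[
\Phi(t)=\norm\xi_{B_t},\qquad M(t)=(\xi)_{B_t},\qquad g(t)=|\mu|\,\norm{\kappa\one_D}_{B_t}.
\]

\begin{lemma}\label{lem.cacc}
Let $t\in[1,R]$ satisfy $\zeta(t)\le1/8$. Let $u_0\in\R^d$, with $u_0=0$ in the boundary case. Then
\[
\Phi(t/4)\le C|M(t/2)|+C\Phi(t)^{1/2}\Big(\frac1t\norm{u-u_0}_{B_t}+g(t)+\zeta(t)\Phi(t)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\zeta=\zeta(t)$ and $n=n_t$, and dilate so that $t=1$. Test the equation $\nabla\cdot(\widetilde A\nabla u+q\,\Id)=0$ with $\eta^2(u-u_0)$, where $\eta\in C_c^\infty(B_1)$ equals one on $B_{1/2}$. Since $q\,\nabla\cdot u=\kappa q^2+\mu\kappa q\ge-|\mu|\kappa|q|$, we obtain
\begin{equation}\label{est.c1}
\norm{\nabla u}_{B_{1/2}}^2\le C\Phi(1)\big(\norm{u-u_0}_{B_1}+g(1)\big).
\end{equation}

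Let $U=B_{1/2}$ in the interior case and $U=B_{1/2}\cap\{x\cdot n>\zeta\}$ in the boundary case. The set $\Sigma=D_{1/2}\setminus U$ has measure at most $C\zeta$, so $|(q)_U|\le C|M(1/2)|+C\zeta^{1/2}\Phi(1)$. The convex set $U$ has a bounded John constant, and \eqref{est.pressure} gives
\begin{equation}\label{est.c2}
\norm q_{L^2(U)}\le C\norm{\nabla u}_{B_{1/2}}+C|M(1/2)|+C\zeta^{1/2}\Phi(1).
\end{equation}

It remains to bound $q$ on $\Sigma$ in the boundary case. Now let $\eta\in C_c^\infty(B_{1/2})$ equal one on $B_{1/4}$. By (D2), there are $v\in H_0^1(D)$ and a constant $c_1$ with
\[
\nabla\cdot v=\eta q\one_\Sigma-c_1\one_U,\qquad\norm{\nabla v}_{L^2}+|c_1|\le C\norm{\eta q}_{L^2(\Sigma)}.
\]
The zero extension of $v$ vanishes on $B_1\cap\{x\cdot n<-\zeta\}$. The Poincar\'e inequality on lines parallel to $n$ therefore gives $\norm v_{L^2(B_{1/2})}\le C\norm{\nabla v}_{L^2}$ and $\norm v_{L^2(\Sigma)}\le C\zeta\norm{\nabla v}_{L^2}$. Testing the equation with $\eta v$, we find
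\[
\int_\Sigma\eta^2q^2=c_1\int_U\eta q-\int_{U\cup\Sigma}q\,v\cdot\nabla\eta-\int_D\widetilde A\nabla u\cdot\nabla(\eta v).
\]
Hence $\norm{\eta q}_{L^2(\Sigma)}\le C\big(\norm q_{L^2(U)}+\zeta\Phi(1)+\norm{\nabla u}_{B_{1/2}}\big)$. Together with \eqref{est.c1} and \eqref{est.c2}, this proves the lemma.
\end{proof}

\section{Regularity for Constant Coefficients}\label{sec.const}

In this section $\bar\ba\in\cM$ is constant. Let $Q_0=(-\frac1{2\sqrt d},\frac1{2\sqrt d})^d$. We take $Q=Q_0$ in the interior case and $Q=Q_0\cap\{x_d>0\}$ in the boundary case. Lemma \ref{lem.infsup} applies to $\bar\ba$ and
\[
Z=\{(\nabla v,w):v\in H_0^1(Q;\R^d),\ w\in L^2(Q),\ (w)_Q=0\},
\]
and $\Pi$ and $\cA$ denote the corresponding operators.

\subsection{Exact solutions}

\begin{lemma}\label{lem.smooth}
Let $\bar\xi=(\nabla\bar u,\bar q)\in L^2(Q)$ satisfy $\Pi\bar\ba\bar\xi=0$. In the boundary case, assume that $\bar u=0$ on $\{x_d=0\}$. Then $\norm{\bar\xi}_{C^1(Q/2)}\le C\norm{\bar\xi}_{L^2(Q)}$.
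\end{lemma}

\begin{proof}
The equation says that $\nabla\cdot(\bar\ba\bar\xi)'=0$ and that $(\bar\ba\bar\xi)''$ is constant. We may assume that $\norm{\bar\xi}_{L^2}=1$ and, subtracting a constant in the interior case, that $\norm{\bar u}_{H^1}\le C$. For $\eta\in C_c^\infty(Q_0)$ put
\[
\hat\xi=(\nabla(\eta\bar u),\eta\bar q)=\eta\bar\xi+(\bar u\otimes\nabla\eta,0).
\]
Then $\nabla\cdot(\bar\ba\hat\xi)'$ is bounded in $L^2(Q)$, and $(\bar\ba\hat\xi)''$ is bounded in $H^1(Q)$. For $j<d$ and small $h$, the difference quotient $\partial_j^h\hat\xi$ belongs to $Z$, and these two bounds give $\norm{\Pi\bar\ba\,\partial_j^h\hat\xi}_{L^2}\le C$. By \eqref{est.infsup}, $\partial_j\bar\xi$ is bounded in $L^2$ on a slightly smaller box. It satisfies the same hypotheses there. By induction, tangential derivatives of every order are bounded in $L^2(Q/2)$.

Let $\Pi_0$ be the orthogonal projection of $V$ onto $Z_0=\{(y\otimes e_d,p):y\in\R^d,\ p\in\R\}$. Since $\bar\xi'$ is a gradient, $(1-\Pi_0)\partial_d\bar\xi$ is a linear expression in the tangential derivatives of $\bar\xi$. By the equation, so is $\Pi_0\bar\ba\,\partial_d\bar\xi$. Lemma \ref{lem.infsup}, on a measure space with one point, shows that $\Pi_0\bar\ba$ has a bounded inverse on $Z_0$. Hence $\partial_d\bar\xi=\sum_{j<d}N_j\partial_j\bar\xi$ with constant matrices $|N_j|\le C$. Thus derivatives of every order are bounded in $L^2(Q/2)$, and Sobolev embedding finishes the proof.
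\end{proof}

\subsection{Approximate solutions}
A \emph{test field} in an open set $U$ is a field $\psi=(\nabla v,w)$ with $v,w\in C_c^\infty(U)$ and $\int w=0$. Note that $\int\psi=0$.

\begin{lemma}\label{lem.approx}
There are $\gamma,c_0\in(0,1)$, depending only on $d$ and $\Lambda$, with the following property. Let $0<\delta\le c_0$, $u\in H^1(B_1;\R^d)$ and $\xi=(\nabla u,q)$, with $\norm\xi_{B_1}\le1$. In the interior case let $U=B_1$. In the boundary case let $U=B_1\cap\{x\cdot n>\delta\}$ for a unit vector $n$, and assume that $u$ and $q$ vanish on $B_1\cap\{x\cdot n<-\delta\}$. Suppose that
\begin{equation}\label{cond.approx}
\Big|\fint_{B_1}\bar\ba\xi\cdot\psi\Big|\le\delta\norm{\nabla\psi}_{L^\infty}\qquad\text{for all test fields $\psi$ in $U$}.
\end{equation}
Then there are $\xi_0\in V$ and $u_0\in\R^d$, with $u_0=0$ in the boundary case, such that for all $\theta\in(0,c_0]$,
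\[
|(\xi)_{B_\theta}-\xi_0|\le C(\theta+\theta^{-d}\delta^\gamma),\qquad\frac1\theta\norm{u-u_0}_{B_\theta}\le C|\xi_0|+C(\theta+\theta^{-d}\delta^\gamma).
\]
\end{lemma}

\begin{proof}
After a rotation, $n=e_d$.

\emph{Step 1: a Meyers estimate.} We have $\Pi(E,p)=(\nabla v,p-(p)_Q)$, where $v\in H_0^1(Q)$ solves $\Delta v=\nabla\cdot E$. By odd reflection and the Calder\'on--Zygmund estimate on a torus, $\Pi$ is bounded on $L^{4/3}(Q)$. By \eqref{eq.Neumann} and Riesz--Thorin interpolation, $1-\tau\cA^*\cA$ is a strict contraction of $L^{p_0}(Q)$ for $p_0<2$ close to $2$. Fix such a $p_0=p_0(d,\Lambda)$ with $p_0>\max\{\frac43,\frac{2d}{d+2}\}$. Then $\cA^{-1}\Pi$ is bounded on $L^{p_0}(Q)$. Set
\[
h=\delta^{1/(d+2)},\qquad\gamma=\frac1{d+2}\Big(\frac1{p_0}-\frac12\Big).
\]

\emph{Step 2: comparison with an exact solution.} Let $(u_h,q_h)=(\varphi_h*(u,q))(\cdot+3he_d)$ and $\xi_h=(\nabla u_h,q_h)$. If $\psi\in Z$ is extended by zero, then $(\varphi_h*\psi)(\cdot-3he_d)$ is a test field in $U$. Its gradient is at most $Ch^{-1-d/2}\norm\psi_{L^2}$. So \eqref{cond.approx} gives
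\[
\norm{\Pi\bar\ba\xi_h}_{L^2(Q)}\le C\delta^{1/2}.
\]
Let $\chi=1$ in the interior case and $\chi=\min\{1,x_d/h\}$ in the boundary case, and put $\tilde\xi=(\nabla(\chi u_h),q_h)$. In the boundary case $u_h$ vanishes for $x_d<-5h$, so its $L^2$ norm on $Q\cap\{x_d<h\}$ is at most $Ch$. Thus, in both cases, $\tilde\xi-\xi_h$ is bounded in $L^2(Q)$ and is supported in a set of measure at most $Ch$. It follows that
\[
\norm{\tilde\xi-\xi_h}_{L^{p_0}(Q)}\le C\delta^\gamma,\qquad\norm{\chi u_h-u}_{L^2(Q)}\le Ch .
\]
Define $\bar\xi=\tilde\xi-\cA^{-1}\Pi\bar\ba\tilde\xi$. Then $\bar\xi=(\nabla\bar u,\bar q)$ with $\bar u-\chi u_h\in H_0^1(Q)$. This field satisfies the hypotheses of Lemma \ref{lem.smooth}, and $\norm{\bar\xi}_{L^2(Q)}\le C$. Step 1 and the Sobolev inequality give
\begin{equation}\label{est.compare}
\norm{\bar\xi-\xi_h}_{L^{p_0}(Q)}+\norm{\bar u-u}_{L^2(Q)}\le C\delta^\gamma .
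\end{equation}

\emph{Step 3: conclusion.} Take $c_0$ so small that $B_{c_0}\subset Q_0/2$. Mollifying and translating $\one_{B_\theta\cap Q}$ as above changes it only on a set of measure $Ch$. So the integrals of $\xi$ and $\xi_h$ over $B_\theta\cap Q$ differ by at most $Ch^{1/2}$. In the boundary case, the restrictions of $u$ and $\xi$ to $B_\theta\setminus Q$ are supported in $\{-\delta\le x_d\le0\}$. Hence $\norm\xi_{L^1(B_\theta\setminus Q)}+\norm u_{L^2(B_\theta\setminus Q)}\le C\delta^{1/2}$. With \eqref{est.compare}, we obtain
\[
\Big|\int_{B_\theta}\xi-\int_{B_\theta\cap Q}\bar\xi\,\Big|+\norm{u-\bar u\one_Q}_{L^2(B_\theta)}\le C\delta^\gamma .
\]
By Lemma \ref{lem.smooth}, on $B_\theta\cap Q$ we have $|\bar\xi-\bar\xi(0)|\le C\theta$ and $|\bar u-\bar u(0)|\le\theta(|\bar\xi(0)|+C\theta)$. Take $u_0=\bar u(0)$. Take $\xi_0=\bar\xi(0)$ in the interior case and $\xi_0=\bar\xi(0)/2$ in the boundary case. Since $1+d/2\le d$, both estimates follow.
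\end{proof}

\section{Homogenization of the Mixed System}\label{sec.hom}

\subsection{Local stationary fields}
A random field $F$ is stationary if $F(x+z,\omega)=F(x,T_z\omega)$ for $z\in\Z^d$. Put $\Ag F=\E\int_\square F$ and $\norm F_\cH=\Ag{|F|^2}^{1/2}$. The stationary $V$-valued fields of finite norm form the Hilbert space $\cH=L^2(\square\times\Omega;V)$. The translations $F\mapsto F(\cdot+x)$, $x\in\R^d$, form a strongly continuous unitary group on $\cH$. By the spectral theorem, every bounded Fourier multiplier therefore acts on $\cH$. In this section $\Pi$ is the multiplier with symbol
\[
(E,p)\mapsto\Big(E\,\frac{y\otimes y}{|y|^2},\,p\Big)\quad\text{for }y\ne0,\qquad 0\quad\text{for }y=0.
\]
It is the orthogonal projection onto a product space $Z=X\times Y$. It annihilates constants, so the elements of $Z$ have mean zero. For $p\in Y$, the matrix part of $\Pi(p\,\Id,0)$ has trace $p$ and the same norm as $p$. Thus Lemma \ref{lem.infsup} applies with $L'=1$.

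Let $G$ be the fundamental solution of $\Delta$, and let $G_\ell=G-\varphi_\ell*G$. By Newton's theorem $G_\ell$ is supported in $B_\ell$, and $\norm{\nabla G_\ell}_{L^1}\le C\ell$. Define $\Pi_\ell H=\Pi(H-\varphi_\ell*H)$. For $H=(E,p)$, a comparison of symbols shows that
\begin{equation}\label{eq.Helm}
\Pi_\ell H=(\nabla\phi,\,p-\varphi_\ell*p),\qquad H=\Pi_\ell H+\varphi_\ell*H+(\nabla\cdot\sigma,0),
\end{equation}
where
\[
\phi_i=\partial_lG_\ell*E_{il},\qquad\sigma_{ijl}=\partial_lG_\ell*E_{ij}-\partial_jG_\ell*E_{il},\qquad(\nabla\cdot\sigma)_{ij}=\partial_l\sigma_{ijl}.
\]
The tensor $\sigma$ is skew-symmetric in $j,l$. The field $(\nabla\cdot\sigma,0)=(1-\Pi)(H-\varphi_\ell*H)$ has mean zero and is annihilated by $\Pi$.

For $\ell\ge1$, call a stationary field $F$ \emph{$\ell$-local} if $F|_U$ is $\mathcal F_{U+B_\ell}$-measurable for every open $U$. We also use the deterministic norm
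\[
[F]_\ell=\operatorname*{ess\,sup}_\omega\,\sup_x\Big(\fint_{B_\ell(x)}|F|^4\Big)^{1/4}.
\]
The kernels in \eqref{eq.Helm} are supported in $B_\ell$. Hence Young's inequality and the Calder\'on--Zygmund estimate in $L^4(\R^d)$ give, for $\ell'\ge\ell$,
\begin{equation}\label{est.L4}
[F]_{\ell'}+|\Ag F|+[\varphi_\ell*F]_\ell+[\Pi_\ell F]_\ell+\ell^{-1}[\nabla G_\ell*F]_\ell\le C[F]_\ell .
\end{equation}

\begin{lemma}\label{lem.local}
If $F\in\cH$ is $\ell$-local and $\ell'\ge\ell$, then
\[
\norm{\Pi F-\Pi_{\ell'}F}_\cH\le\norm{\varphi_{\ell'}*F-\Ag F}_\cH\le C\frac\ell{\ell'}\norm F_\cH .
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\Pi F-\Pi_{\ell'}F=\Pi(\varphi_{\ell'}*F-\Ag F)$. Next, $\E F$ is periodic and $\sum_{z\in\Z^d}\varphi_{\ell'}(\cdot-z)=1+O(1/\ell')$. Therefore $|\E(\varphi_{\ell'}*F)(x)-\Ag F|\le C\norm F_\cH/\ell'$. Finally, $(\varphi_{\ell'}*F)(x)$ is a sum of at most $C(\ell')^d$ integrals over unit cells. Each has second moment at most $C(\ell')^{-2d}\norm F_\cH^2$ and is correlated with at most $C\ell^d$ others. So the variance is at most $C(\ell/\ell')^d\norm F^2_\cH$, and $d\ge2$.
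\end{proof}

\subsection{Finite range correctors}
In this subsection $\ba$ is given by \eqref{def.a}, where $\kappa$ is any Borel function of $\lambda_*$ with values in $[0,1]$. For $\be\in V$, Lemma \ref{lem.infsup} provides a unique $\Psi_\be\in Z$ with $\Pi\ba^*(\be+\Psi_\be)=0$. Define the homogenized matrix $\bar\ba$ by
\[
\bar\ba^*\be=\Ag{\ba^*(\be+\Psi_\be)}.
\]
Then $\bar\ba\in\cM$. Indeed, put $\Xi=\be+\Psi_\be$. Since $\Ag\Xi=\be$, we have $\bar\ba^*=-\bJ+\bar\bb^*$ with $\bar\bb^*\be=\Ag{\bb^*\Xi}$. The equation for $\Psi_\be$ and Jensen's inequality give
\[
\Lambda_1\,\be\cdot\bar\bb^*\be=\Lambda_1\Ag{\Xi\cdot\ba^*\Xi}=\Lambda_1\Ag{\Xi\cdot\bb^*\Xi}\ge\max\{|\be'|^2,|\bar\bb^*\be|^2\}.
\]

\begin{proposition}\label{prop.corr}
There is a power of two $K=K(d,\Lambda)\ge2$ with the following property. For each unit vector $\be\in V$ and each integer $n\ge1$, there are $K^n$-local stationary fields $\phi,\pi,\sigma,\rho$, with $\sigma_{ijl}=-\sigma_{ilj}$, such that
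\begin{equation}\label{eq.corr}
\ba^*\big(\be+(\nabla\phi,\pi)\big)=\bar\ba^*\be+(\nabla\cdot\sigma,0)+\rho,\qquad\norm\rho_\cH\le C2^{-n}.
\end{equation}
Moreover, almost surely,
\begin{equation}\label{est.corr}
\norm{(\phi,\nabla\phi,\pi,\sigma,\rho)}_{L^4(z+\square)}\le K^n\qquad\text{for all }z\in\Z^d .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: localizing the solution operator.} Call a bounded operator $\mathcal T$ on $\cH$ \emph{localizable} if for each $\delta>0$ there is $K_\delta\ge1$ such that the following holds. For every $\ell\ge1$ and every $\ell$-local $F$, there is a $K_\delta\ell$-local $F_1$ with
\[
\norm{\mathcal TF-F_1}_\cH\le\delta\norm F_\cH,\qquad[F_1]_{K_\delta\ell}\le K_\delta[F]_\ell .
\]
Multiplication by $\ba$ or by $\ba^*$ is localizable. So is $\Pi$: take $F_1=\Pi_{\ell'}F$ with $\ell'=C\ell/\delta$, and use Lemma \ref{lem.local} and \eqref{est.L4}. Linear combinations and products of localizable operators are localizable, and so are their limits in operator norm. By \eqref{eq.Neumann}, $(\cA^*)^{-1}\Pi$ is localizable. The number of terms of the series needed for a given accuracy depends only on $\delta,d,\Lambda$, and hence so does $K_\delta$.

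\emph{Step 2: halving the residual.} We claim that there is $K_0=K_0(d,\Lambda)$ with the following property. For each $\ell$-local $\rho\in\cH$, there are a constant $\mathbf c\in V$ and $K_0\ell$-local fields $\phi,\pi,\sigma,\rho_+$, with $\Psi=(\nabla\phi,\pi)\in Z$ and $\sigma$ of the form in \eqref{eq.Helm}, such that
\begin{gather}
\rho+\ba^*\Psi=\mathbf c+(\nabla\cdot\sigma,0)+\rho_+,\label{eq.step}\\
\norm{\rho_+}_\cH\le\tfrac12\norm\rho_\cH,\qquad\norm\Psi_\cH+|\mathbf c|\le C\norm\rho_\cH,\label{est.step1}\\
[(\Psi,\rho_+,\phi/\ell,\sigma/\ell)]_{K_0\ell}\le K_0[\rho]_\ell .\label{est.step2}
\end{gather}

Let $\delta\in(0,1)$. The field $\Psi^\circ=-(\cA^*)^{-1}\Pi\rho$ lies in $Z$ and satisfies $\Pi(\rho+\ba^*\Psi^\circ)=0$. Let $F_1$ be its approximation from Step 1, and put $\Psi=\Pi_{\ell_1}F_1$ with $\ell_1=K_\delta\ell/\delta$. By \eqref{eq.Helm}, $\Psi$ has the required form. By Lemma \ref{lem.local},
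\[
\norm{\Psi-\Psi^\circ}_\cH\le\norm{\Pi_{\ell_1}F_1-\Pi F_1}_\cH+\norm{F_1-\Psi^\circ}_\cH\le C\delta\norm\rho_\cH .
\]
So $H=\rho+\ba^*\Psi$ is $2\ell_1$-local, with $\norm H_\cH\le C\norm\rho_\cH$ and $\norm{\Pi H}_\cH\le C\delta\norm\rho_\cH$. Decompose $H$ by \eqref{eq.Helm} at the length $\ell_2=2\ell_1/\delta$. This gives \eqref{eq.step} with
\[
\mathbf c=\Ag H,\qquad\rho_+=\Pi_{\ell_2}H+\varphi_{\ell_2}*H-\Ag H .
\]
Lemma \ref{lem.local} shows that $\norm{\rho_+}_\cH\le C\delta\norm\rho_\cH$, with $C$ independent of $\delta$. Fix $\delta$ so that $C\delta\le1/2$. Then \eqref{est.step1} holds. The locality and \eqref{est.step2} follow from Step 1 and \eqref{est.L4} if $K_0$ is large.

\emph{Step 3: iteration.} Start from the $1$-local field $\rho_0=\ba^*\be$ and apply Step 2 repeatedly. We obtain $K_0^j$-local fields $\Psi_j,\sigma_j,\rho_j$ and constants $\mathbf c_j$ with $\norm{\Psi_j}_\cH+\norm{\rho_j}_\cH+|\mathbf c_j|\le C2^{-j}$ and
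\[
\ba^*\Big(\be+\sum_{j=1}^n\Psi_j\Big)=\sum_{j=1}^n\mathbf c_j+\Big(\nabla\cdot\sum_{j=1}^n\sigma_j,0\Big)+\rho_n .
\]
Applying $\Pi$ and letting $n\to\infty$ shows that $\sum_{j\ge1}\Psi_j=\Psi_\be$. Taking means then gives $\sum_{j\ge1}\mathbf c_j=\bar\ba^*\be$. So \eqref{eq.corr} holds with $\rho=\rho_n-\sum_{j>n}\mathbf c_j$. By \eqref{est.step2}, the fields of the $j$-th step have $[\,\cdot\,]_{K_0^j}$ norm at most $CK_0^{2j}$. Since $\norm F_{L^4(z+\square)}\le C\ell^{d/4}[F]_\ell$, estimate \eqref{est.corr} follows for large $K$.
\end{proof}

\subsection{The minimal scale}
We use Hoeffding's inequality in the following form \cite[Theorem 2.1]{Ja}. Suppose that $Y_1,\dots,Y_N$ satisfy $|Y_i|\le b$ and can be divided into $N_0$ families, each consisting of independent variables. Then
\begin{equation}\label{est.Hoeffding}
\PP\Big[\Big|\frac1N\sum_i(Y_i-\E Y_i)\Big|>y\Big]\le2\exp\Big(-\frac{Ny^2}{2N_0b^2}\Big).
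\end{equation}

\begin{theorem}\label{thm.hom}
There exist $\beta=\beta(d,\Lambda)>0$ and a random variable $\X\ge1$ with $\X\le\cO_d(C)$ such that the following holds almost surely. For every modulus and every $T\ge\X$ there is a constant $\bar\ba\in\cM$ with this property. If $(u,p)$ solves \eqref{eq.mixed} in an open set $U\subset B_T$, if $\mu\in\R$, and if $\xi=(\nabla u,p-\mu)\one_U$, then
\begin{equation}\label{est.hom}
\Big|\fint_{B_T}\bar\ba\xi\cdot\psi\Big|\le C\Big(\frac\X T\Big)^\beta\big(\norm\xi_{B_T}+|\mu|\norm{\kappa\one_U}_{B_T}\big)\,T\norm{\nabla\psi}_{L^\infty}
\end{equation}
for all test fields $\psi$ in $U$.
\end{theorem}

\begin{proof}
\emph{Step 1: a finite family of coefficients.} Fix $n\ge1$ and put $m=K^{8n}$. A \emph{segment} is a set $I=[0,y)$ or $I=[0,y]$ with $y\in[0,\infty]$. Write $\chi_I(x)=\one_I(\lambda_*(x))$. For $1\le j\le m$, let $y_j$ be the least $y$ with $\Ag{\chi_{[0,y]}}\ge j/m$. Let $\mathcal I$ consist of $\emptyset$, $[0,\infty]$ and all the segments $[0,y_j)$ and $[0,y_j]$. For every segment $I$ there are then $I^\pm\in\mathcal I$ with
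\[
I^-\subset I\subset I^+,\qquad\Ag{\chi_{I^+}-\chi_{I^-}}\le1/m .
\]
Let $\mathcal N$ be the set of fields $\frac1m\sum_{j=1}^m\chi_{I_j}$ with $I_j\in\mathcal I$. It has at most $(2m+2)^m$ elements. Let $\be$ range over an orthonormal basis of $V$. For each $\tilde\kappa\in\mathcal N$, fix the fields $\phi_\be,\pi_\be,\sigma_\be,\rho_\be$ given by Proposition \ref{prop.corr} for $\tilde\kappa$ and $n$.

\emph{Step 2: the random scale.} Let $t\ge m$ be a power of two, and divide $(-t,t)^d$ into $(2m)^d$ cubes $Q$ of side $t/m$. Let $\mathcal G(t,n)$ be the event that
\begin{equation}\label{def.good}
|(F)_Q-\Ag F|\le1/m
\end{equation}
for all these cubes and all the fields
\[
F=\chi_I,\qquad F=|\rho_\be|^2,\qquad F=\chi_I(\be''+\pi_\be)\qquad(I\in\mathcal I,\ \tilde\kappa\in\mathcal N).
\]
There are at most $\exp(Cm^2)$ pairs $(F,Q)$. Each $F$ is $K^n$-local, and by \eqref{est.corr} its integrals over unit cells are bounded by $K^{2n}$. Apply \eqref{est.Hoeffding} with $N=(t/m)^d$, $N_0=CK^{dn}$ and $b=K^{2n}$. This gives
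\[
\PP[\mathcal G(t,n)^c]\le\exp\big(Cm^2-ct^dm^{-2d-3}\big).
\]
Define $\beta$ by $K^{8(2d+5)\beta}=2$. Let $r\ge1$ be a power of two, and take $t=2^jr$ and $n=\lfloor\beta j\rfloor$ with $j\ge1/\beta$. Then $m^{2d+5}\le2^j$, so $t\ge m$ and $t^dm^{-2d-3}\ge2^jr^dm^2$. For $r\ge C$ the above probability is thus at most $\exp(-c2^jr^d)$.

Let $\X$ be the least power of two $r\ge1$ such that $\mathcal G(2^jr,\lfloor\beta j\rfloor)$ occurs for all integers $j\ge1/\beta$. Summing over $j$ gives $\PP[\X>r]\le C\exp(-cr^d)$. Hence $\X\le\cO_d(C)$.

\emph{Step 3: oscillating test functions.} Fix a modulus and $T\ge\X$, and choose $t=2^j\X\in[T,2T)$. Normalize $T\norm{\nabla\psi}_{L^\infty}=1$, so that $|\psi|\le1$. If $j<1/\beta$, then \eqref{est.hom} holds trivially for any $\bar\ba\in\cM$. Otherwise $\mathcal G(t,n)$ occurs with $n=\lfloor\beta j\rfloor$, and $2^{-n}\le C(\X/T)^\beta$. By \eqref{def.good}, every segment $I$ satisfies
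\begin{equation}\label{est.bracket}
\fint_{B_T}|\chi_I-\chi_{I^-}|\le C/m .
\end{equation}
Since $\kappa$ is a nonincreasing function of $\lambda_*$, we have $\one_{\{\kappa\ge i/m\}}=\chi_{I_i}$ for some segments $I_i$, and $|\kappa-\frac1m\sum_{i=1}^m\chi_{I_i}|\le1/m$. So $\tilde\kappa=\frac1m\sum_{i=1}^m\chi_{I_i^-}\in\mathcal N$ satisfies
\begin{equation}\label{est.net}
\Big(\fint_{B_T}|\kappa-\tilde\kappa|^4\Big)^{1/4}\le Cm^{-1/4}.
\end{equation}
Let $\tilde\ba$ be given by \eqref{def.a} with $\tilde\kappa$ in place of $\kappa$. Let $\bar\ba$ be its homogenized matrix, and use the correctors fixed for $\tilde\kappa$ in Step 1. Write $\psi=(\nabla v,w)=\sum_\be\psi_\be\be$ and define
\[
v^\sharp=v+\sum_\be\phi_\be\psi_\be,\qquad w^\sharp=\sum_\be(\be''+\pi_\be)\psi_\be .
\]
These functions have compact support in $U$, and
\[
(\nabla v^\sharp,w^\sharp)=\sum_\be\Big[\psi_\be\big(\be+(\nabla\phi_\be,\pi_\be)\big)+(\phi_\be\otimes\nabla\psi_\be,0)\Big].
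\]
By \eqref{est.corr},
\begin{equation}\label{est.wsharp}
\Big(\fint_{B_T}|w^\sharp|^4\Big)^{1/4}\le CK^n .
\end{equation}
Equation \eqref{eq.weak} gives $\int\ba\xi\cdot(\nabla v^\sharp,w^\sharp)=-\mu\int\kappa w^\sharp$. By the skew-symmetry of $\sigma_\be$,
\[
\int\psi_\be\,\nabla u\cdot(\nabla\cdot\sigma_\be)=-\int\sigma_{\be,ijl}\,\partial_ju_i\,\partial_l\psi_\be;
\]
this is clear for smooth $u$ and follows in general by density. Using \eqref{eq.corr} for $\tilde\ba$, we arrive at
\begin{equation}\label{eq.Tartar}
\begin{aligned}
\int\bar\ba\xi\cdot\psi={}&\sum_\be\int\Big[\sigma_{\be,ijl}\,\partial_ju_i\,\partial_l\psi_\be-(\tilde\ba\xi)'\cdot(\phi_\be\otimes\nabla\psi_\be)-\psi_\be\,\xi\cdot\rho_\be\Big]\\
&-\int(\kappa-\tilde\kappa)\,\xi''w^\sharp-\mu\int\kappa w^\sharp .
\end{aligned}
\end{equation}
Divide by $|B_T|$. By \eqref{eq.corr}, \eqref{est.corr}, \eqref{def.good}, \eqref{est.net} and \eqref{est.wsharp}, all terms on the right except the last are bounded by
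\[
C\big(K^n/T+2^{-n}+m^{-1/2}+K^nm^{-1/4}\big)\norm\xi_{B_T}\le C2^{-n}\norm\xi_{B_T}.
\]
Here we used $T\ge m/2$.

\emph{Step 4: the source term.} For a segment $I$, put $\Theta(I)=\fint_{B_T}\chi_Iw^\sharp$. Suppose first that $I\in\mathcal I$, and let $F_\be=\chi_I(\be''+\pi_\be)$. Since $\int\psi_\be=0$,
\[
\Theta(I)=\sum_\be\fint_{B_T}(F_\be-\Ag{F_\be})\psi_\be .
\]
On each cube $Q$ the oscillation of $\psi_\be$ is at most $C/m$. Thus \eqref{def.good} and \eqref{est.corr} give $|\Theta(I)|\le CK^n/m$. By \eqref{est.bracket}, \eqref{est.wsharp} and H\"older's inequality, it follows that
\[
|\Theta(I)|\le CK^nm^{-3/4}\qquad\text{for every segment }I.
\]

Put $b=\norm{\kappa\one_U}_{B_T}$. For $y>0$, choose a segment $I(y)$ with $\one_{\{\kappa>y\}}=\chi_{I(y)}$. Since $w^\sharp$ is supported in $U$, the inequalities of H\"older and Chebyshev give a second bound, $|\Theta(I(y))|\le CK^n(b/y)^{3/2}$. Splitting the integral below at $y=bm^{1/2}$, we obtain
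\[
\Big|\fint_{B_T}\kappa w^\sharp\Big|\le CK^n\int_0^\infty\min\big\{m^{-3/4},(b/y)^{3/2}\big\}\,dy\le CK^nm^{-1/4}\,b\le C2^{-n}b .
\]
This bounds the last term in \eqref{eq.Tartar} and proves \eqref{est.hom}.
\end{proof}

\section{Large-Scale Regularity: Interior and Boundary Estimates}\label{sec.upper}

We return to the notation of Section \ref{sec.cacc}, and treat the interior and boundary cases together. From now on $\X$ is the random variable of Theorem \ref{thm.hom}.

\begin{theorem}\label{thm.iter}
Let $\X\le r\le R$ and $\Gamma=\sup_{r\le t\le R}g(t)$. Then
\[
\sup_{r\le t\le R}\Phi(t)\le C\big(\Phi(R)+\Gamma\big).
\]
\end{theorem}

\begin{proof}
Let $N$ be a large constant, to be fixed at the end. Until then, $C$ does not depend on $N$. We use repeatedly that $\Phi(t)\le(T/t)^{d/2}\Phi(T)$ for $t\le T$. In particular, we may assume that $4N^2r\le R$. Put
\[
S=\Gamma+\sup_{Nr\le t\le R}\Phi(t)<\infty,\qquad\varrho(t)=\max\Big\{\frac rt,\frac tR\Big\}.
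\]
Let $\beta_1=\min\{\alpha,\beta\}$ and $\iota=\beta_1\gamma/(2d+2)<1/2$.

\emph{Step 1: one scale.} Let $t\in[Nr,R/N]$, so that $\varrho(t)\le1/N$. Put $\theta=\varrho(t)^\iota$ and $T=t/\theta$. Then $\varrho(T)\le\varrho(t)^{1/2}$, and so $t\le T\le R$. Since $1\le\X\le r$,
\[
\zeta(T)+(\X/T)^\beta\le C\varrho(t)^{\beta_1/2}.
\]
Dilate $B_T$ to $B_1$ and divide the solution by $S$, which we may assume is positive. By (D1) and Theorem \ref{thm.hom} with $U=D_T$, the hypotheses of Lemma \ref{lem.approx} hold with $\delta=C\varrho(t)^{\beta_1/2}$. If $N$ is large, then $\delta,\theta\le c_0$. The choice of $\iota$ gives $\theta+\theta^{-d}\delta^\gamma\le C\varrho(t)^\iota$. Applying the lemma with all radii in $[\theta/2,\theta]$, we find
\begin{align}
\sup_{t/2\le t'\le t}|M(t')-M(t)|&\le C\varrho(t)^\iota S,\label{est.it1}\\
\frac1t\norm{u-u_t}_{B_t}&\le C|M(t)|+C\varrho(t)^\iota S.\label{est.it2}
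\end{align}
Here $u_t\in\R^d$, and $u_t=0$ in the boundary case.

\emph{Step 2: summation and absorption.} Let $W=N^{d/2}\Phi(R)+\Gamma+N^{-\iota}S$. The sum of $\varrho(t)^\iota$ over the radii $t=2^{-i}R/N$ in $[Nr,R/N]$ is at most $CN^{-\iota}$. Also $|M(R/N)|\le N^{d/2}\Phi(R)$. Hence \eqref{est.it1} and \eqref{est.it2} give
\[
|M(t)|+\frac1t\norm{u-u_t}_{B_t}\le CW\qquad\text{for }Nr\le t\le R/N .
\]
In this range $\zeta(t)\le CN^{-\iota}\le1/8$. By Lemma \ref{lem.cacc},
\[
\Phi(t/4)\le CW+C(SW)^{1/2}\le\tfrac14S+CW\qquad\text{for }4Nr\le t\le R/N .
\]
For $t\ge R/(4N)$ we have $\Phi(t)\le CW$ directly. Therefore $S\le\frac14S+CW$. Now fix $N$ so large that the term $CN^{-\iota}S$ in $CW$ is at most $\frac14S$. Then $S\le C(\Phi(R)+\Gamma)$. For $r\le t\le Nr$, use $\Phi(t)\le N^{d/2}\Phi(Nr)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm.int} and \ref{thm.bdry}]
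We stay in the dilated variables. By \eqref{est.pressure} with $U=D$, we have $\Phi(R)\le C\norm\xi_D\le C\norm{\nabla u}_D$. The volume bounds give $\norm\xi_{D_t}\le C\Phi(t)$ for $1\le t\le R$, and $\norm\xi_{D_t}\le C\norm\xi_D$ for $t\ge R$. Moreover,
\begin{equation}\label{eq.Pp}
2d\Lambda\,(P-(P)_D)=p-(p)_D-\nabla\cdot u+(\nabla\cdot u)_D .
\end{equation}
So Theorem \ref{thm.iter} yields
\begin{equation}\label{est.mu}
\mathcal E(r)\le C\norm{\nabla u}_D+C|\mu|\sup_{t\ge r}\norm k_{D_t}.
\end{equation}
Since $|\mu|\le C|(P)_D|+C\norm{\nabla u}_D$ and $k\le1$, this proves \eqref{est.main}. On the other hand, $\mu\kappa=\nabla\cdot u-\kappa q$, so that $|\mu|\norm k_D\le C\norm{\nabla u}_D$. Inserting this in \eqref{est.mu} gives $\cL(r)\le C\cK(r)$.
\end{proof}

\section{Large-Scale Regularity: Optimality}\label{sec.lower}

\subsection{The best constant}
The lower bound is deterministic. It is attained by a body under almost uniform pressure.

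\begin{proof}[Proof of the lower bounds in Theorems \ref{thm.int} and \ref{thm.bdry}]
We use the original variables, and write $\kappa$ and $\ba$ for $\kappa^\e$ and $\ba^\e$. We may assume that $\norm\kappa_D>0$. In both theorems $D\supset B_{1/L}(y)$ for some $|y|=1$, where $L=2$ in the interior case. Define
\[
w(x)=\chi(|x|)\,\vartheta(x/|x|)\,\frac x{|x|^d}.
\]
Here $\vartheta$ is a smooth function on the unit sphere, of integral one and supported within distance $1/(4L)$ of $y$. The smooth function $\chi$ vanishes on $[0,1-1/(4L)]$ and equals one on $[1,\infty)$. Then $\nabla\cdot w$ and $w|_{B_1}$ are supported in a compact subset of $B_{1/L}(y)$. Hence $w$ vanishes on $\partial D\cap B_1$ and $\int_D\nabla\cdot w=1$. Also $\norm{\nabla w}_{L^2}\le C$.

Let $X=\{\nabla v:v\in H_0^1(D;\R^d)+\R w\}$ and $Y=L^2(D)$. For $h\in Y$, apply (D2) to $h-(\int_Dh)\nabla\cdot w$. This verifies the hypothesis of Lemma \ref{lem.infsup}. So there is $(\nabla u,h)\in X\times Y$, with $u\in H_0^1(D;\R^d)+\R w$, such that
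\[
\Pi\ba(\nabla u,h)=-(0,\kappa),\qquad\norm{\nabla u}_D+\norm h_D\le C\norm\kappa_D .
\]
The second component of this equation is $\nabla\cdot u=\kappa(1+h)$. Thus $u$ and $p=1+h$ solve \eqref{eq.mixed}, and $u$ vanishes on $\partial D\cap B_1$. Since $\kappa=\nabla\cdot u-\kappa h$, identity \eqref{eq.Pp} gives, for $t\ge r$,
\[
\norm\kappa_{D_t}\le C\norm{\nabla u}_{D_t}+\norm{p-(p)_D}_{D_t}+|(h)_D|\le C\mathcal E(r)+C\norm\kappa_D\le C\cL(r)\norm\kappa_D .
\]
Hence $\cK(r)\le C\cL(r)$.
\end{proof}

\subsection{The condition on the law}

\begin{proof}[Proof of Theorem \ref{thm.iff} and of the last assertion of Theorem \ref{thm.bdry}]
We use the dilated variables. Put $k_0^2=\E\int_\square k^2$ and $\varsigma=s/d\le1$. Constants may now depend also on $s$, and on $C_1$ or $C_2$.

Assume (a), and let $t=\sqrt d\,\cY$. The lower bound in \eqref{est.sharp} gives $\norm k_{B_t}\le C\norm k_{B_{2R}}$ for all $R\ge t$; we have just proved this bound for every radius. By the law of large numbers, $\norm k_{B_{2R}}\to k_0$ almost surely as $R\to\infty$. Since $\square\subset B_t$, we get $\cZ\le C\cY^d$, which is (b).

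Assume (b). We claim that every lattice cube $Q$ of side $t\ge1$ satisfies
\begin{equation}\label{est.LD}
\PP\big[\tfrac12k_0^2\le\norm k_Q^2\le Ck_0^2\big]\ge1-C\exp(-ct^s).
\end{equation}
The ratio $\norm k_Q^2/k_0^2$ is the average of $n=t^d$ copies of $\cZ$. They can be divided into $2^d$ families of independent variables. Let $b=\E\cZ^2\le C$. Then $\E\min\{\cZ,b\}\ge1-\E\cZ^2/(4b)=3/4$, and the lower bound in \eqref{est.LD} follows from \eqref{est.Hoeffding}.

For the upper bound, put $Y=\cZ/C_2$ and $y=\frac12n^{\varsigma-1}$. Since $y\min\{Y,n\}\le\frac12Y^\varsigma$,
\[
\E\exp(y\min\{Y,n\})\le1+y\,\E\big[Y\exp(\tfrac12Y^\varsigma)\big]\le\exp(C_3y),\qquad C_3=C_3(\varsigma).
\]
Also $\PP[Y>n]\le2\exp(-n^\varsigma)$. By Markov's inequality, a sum of at most $n$ independent copies of $Y$ exceeds $(C_3+2)n$ with probability at most $(2n+1)\exp(-n^\varsigma)$. This proves \eqref{est.LD}.

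There is a constant $J\ge1$ such that, for $R\ge J$, the set $D_R$ contains a dyadic cube of side at least $R/J$. This is clear in the interior case. In the boundary case it follows from (D1) at a scale $cR$. Let $\cY_0$ be the least power of two with the following property: for all dyadic $t\ge\cY_0$, the event in \eqref{est.LD} occurs for every dyadic cube of side $t$ that meets $B_{Jt}$. Put $\cY=\max\{\cY_0,\X\}$. A union bound gives $\cY\le\cO_s(C)$.

Let $\cY\le r\le R$. If $R\le J\cY$, then $\cK(r)\le C$ by the volume bounds. Otherwise $\norm k_D\ge ck_0$, and $\norm k_{D_t}\le Ck_0$ for all $t\ge r$, so again $\cK(r)\le C$. The upper bound in \eqref{est.sharp} now gives (a), in the interior case and in the boundary case.
\end{proof}

\subsection{Flatness alone is not enough}\label{sec.pipe}
Take $A$ to be the identity and $\lambda=\infty$, so that \eqref{eq.main} is the Stokes system. We attach a pipe below the upper half-space:
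\[
O=\{x_d>0\}\cup\big((0,\infty)\times(-1,1)^{d-2}\times(-2,-1)\big)\cup\big((0,1)\times(-1,1)^{d-2}\times(-2,1)\big).
\]
In the dilated variables, $D=O\cap B_{2R}$ satisfies (D1) with $\alpha=1$ and $L$ independent of $R$.

Fix a smooth divergence-free field $v$, supported in $O$, which carries unit flux along the pipe into the half-space. Far along the pipe we take $v$ independent of $x_1$. Far out in the half-space we take $v=\vartheta(x/|x|)\,x/|x|^d$, with $\vartheta$ of integral one. The two pieces are joined by solving the divergence equation once in a bounded part of $O$. Then $\int_D|\nabla v|^2\le CR$.

Let $u\in v+H_0^1(D)$ be the Stokes flow in $D$. It minimizes the Dirichlet energy among divergence-free fields with these boundary values, so $\int_D|\nabla u|^2\le CR$. It also has unit flux through each cross-section of the pipe. The Poincar\'e inequality on the cross-sections gives $\int_{D_r}|\nabla u|^2\ge cr$ for $C\le r\le R$. Therefore
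\[
\norm{\nabla u}_{D_r}\ge c\,(R/r)^{(d-1)/2}\,\norm{\nabla u}_D,
\]
although $k=0$. So Theorem \ref{thm.bdry} fails without (D2).

\begin{thebibliography}{99}
\bibitem{ADM} G. Acosta, R. G. Dur\'an and M. A. Muschietti, \emph{Solutions of the divergence operator on John domains}, Adv. Math. 206 (2006), 373--401.
\bibitem{AK} S. Armstrong and T. Kuusi, \emph{Elliptic homogenization from qualitative to quantitative}, arXiv:2210.06488.
\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, \emph{Quantitative stochastic homogenization and large-scale regularity}, Grundlehren Math. Wiss. 352, Springer, 2019.
\bibitem{AS} S. Armstrong and C. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 423--481.
\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.
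\bibitem{Bo} J. Bourgain, \emph{On a homogenization problem}, J. Stat. Phys. 172 (2018), 314--320.
\bibitem{BF} F. Brezzi and M. Fortin, \emph{Mixed and hybrid finite element methods}, Springer, 1991.
\bibitem{CN} J. G. Conlon and A. Naddaf, \emph{On homogenization of elliptic equations with random coefficients}, Electron. J. Probab. 5 (2000), no. 9.
\bibitem{CS} J. G. Conlon and T. Spencer, \emph{Strong convergence to the homogenized limit of elliptic equations with random coefficients}, Trans. Amer. Math. Soc. 366 (2014), 1257--1288.
\bibitem{DG} M. Duerinckx and A. Gloria, \emph{Quantitative homogenization theory for random suspensions in steady Stokes flow}, J. \'Ec. polytech. Math. 9 (2022), 1183--1244.
\bibitem{FJ} X. Fu and W. Jing, \emph{Uniform convergence for linear elastostatic systems with periodic high contrast inclusions}, arXiv:2207.05367.
\bibitem{GNO} A. Gloria, S. Neukamm and F. Otto, \emph{A regularity theory for random elliptic operators}, Milan J. Math. 88 (2020), 99--170.
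\bibitem{GO} A. Gloria and F. Otto, \emph{The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations}, arXiv:1510.08290.
\bibitem{GS} S. Gu and Z. Shen, \emph{Homogenization of Stokes systems and uniform regularity estimates}, SIAM J. Math. Anal. 47 (2015), 4025--4057.
\bibitem{GZ} S. Gu and J. Zhuge, \emph{Large-scale regularity of nearly incompressible elasticity in stochastic homogenization}, arXiv:2004.14568.
\bibitem{HPZ} M. Higaki, C. Prange and J. Zhuge, \emph{Large-scale regularity for the stationary Navier--Stokes equations over non-Lipschitz boundaries}, arXiv:2106.09160.
\bibitem{Ja} S. Janson, \emph{Large deviations for sums of partly dependent random variables}, Random Structures Algorithms 24 (2004), 234--248.
\bibitem{Sh} Z. Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE 10 (2017), 653--694.
\bibitem{Ta} L. Tartar, \emph{The general theory of homogenization}, Springer, 2009.
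\bibitem{W} B. Wang, \emph{Quantitative homogenization and uniform Lipschitz estimates for Lam\'e--Stokes systems}, arXiv:2606.05098.
\bibitem{Zh} J. Zhuge, \emph{Regularity theory of elliptic systems in $\e$-scale flat domains}, arXiv:2004.05208.
\end{thebibliography}

\end{document}
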